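\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{plain}
\newtheorem*{thmgap}{Theorem \ref{ThmGap}}
\newtheorem*{thmloc}{Theorem \ref{ThmLocal} (abridged)}
\newtheorem*{thmsyz}{Theorem \ref{ThmSyzygy}}

\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Br}{Br}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
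\newcommand{\PP}{\mathcal{P}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ul}{\underline}
\numberwithin{equation}{section}

\begin{document}

\title[Tambara functors of finite global dimension]{Tambara functors of finite global dimension, and a syzygy theorem for polynomial Tambara functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tambara functors on a finite group $G$ play the role of commutative rings, and Nakaoka's functors $T[M]$ play the role of semi-group rings and polynomial rings. In this article we study the corresponding analogs of regular rings and of Hilbert's syzygy theorem, for every finite group $G$.

We show that the global dimension of a Tambara functor which is finite over a Noetherian ring $T(G/G)$ of Krull dimension $d$ is either infinite or lies between $d$ and $d+3$. When it is finite, the functor is locally the fixed point functor of a regular local ring, and all its inertia groups are cyclic or dihedral. Over a field of characteristic different from $2$ this gives a complete classification.

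As an application, we determine exactly when a polynomial Tambara functor over such a base has finite global dimension, and we compute that dimension.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $G$ be a finite group. A Tambara functor $T$ on $G$ is a system of commutative rings $T(H)=T(G/H)$, one for each subgroup $H$, tied together by restrictions, transfers and norms \cite{T2}. For trivial $G$ it is just a commutative ring, and one asks which parts of commutative algebra survive for general $G$. Nakaoka \cite{N} supplied the polynomial rings of this theory. He attached a Tambara functor $T[M]$ to $T$ and a semi-Mackey functor $M$, and obtained polynomial Tambara functors as special cases.

The homological theory of polynomial rings rests on two theorems. Hilbert's syzygy theorem says that $\gldim R[t_1,\dots,t_r]=\gldim R+r$. The theorem of Auslander, Buchsbaum and Serre says that a Noetherian ring has finite global dimension exactly when it is regular of finite Krull dimension, and then the two dimensions agree.

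Neither theorem holds verbatim for Tambara functors. The Burnside functor $\Omega$, the analog of $\Z$, has infinite global dimension when $G$ is non-trivial \cite{Gr}. For the constant functors on a field and on $\Z$, the question was settled by work of Arnold \cite{Ar}, Tambara \cite{T1} and Bouc--Stancu--Webb \cite{BSW}; see Fact \ref{FactConst}. On the polynomial side, free algebras are rarely flat \cite{HMQ}. Mehrle, Quigley and Stahlhauer constructed Koszul resolutions in some flat cases for cyclic $p$-groups \cite{MQS1}, and found a polynomial Tambara functor on $C_p$ whose $\Tor$ is non-zero in almost every degree \cite{MQS2}. We know of no earlier result on the global dimension of a general Tambara functor, even for $G=C_p$.

Call $T$ \emph{strongly Noetherian} if $T(G)$ is Noetherian and each $T(H)$ is a finite $T(G)$-module. Our first result is a bound which does not depend on $G$.

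\begin{thmgap}
Let $T$ be a non-zero strongly Noetherian Tambara functor on a finite group, and let $d$ be the Krull dimension of $T(G)$. Then either $\gldim T=\infty$, or
\[ d\le\gldim T\le d+3. \]
\end{thmgap}

The upper bound is attained for every $d\ge1$. It comes from a structure theorem. Let $\Phi^HT$ be the quotient of $T(H)$ by the transfers from proper subgroups. A \emph{point} of $T$ is a subgroup $H$ together with a prime ideal of $\Phi^HT$. In section \ref{SecPoints} we use the norms to show that the localization of $T$ at a point of residue characteristic $p$ comes from a Green functor $U$ on a $p$-group $\Gamma$, the \emph{inertia group}, all of whose values are non-zero local rings.

\begin{thmloc}
Let $T$ be a strongly Noetherian Tambara functor of finite global dimension. At each point, $U$ is the fixed point functor of a regular local ring $R$ with an action of $\Gamma$. If $\Gamma$ is non-trivial, the following hold.
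\begin{itemize}
\item $\Gamma$ is cyclic, or $p=2$ and $\Gamma$ is dihedral. If $R$ has characteristic $p$, then $|\Gamma|=2$.
\item If $p$ is odd, then for every $J\le\Gamma$ the ring $\Phi^JU$ is regular, the ring $R^J$ is factorial, and $H^1(J,R)$ and $H^1(J,R^{\times})$ vanish.
\end{itemize}
\end{thmloc}

Thus the exceptional groups found for the constant functor $\ul{\Z}$ are the only ones which can occur for any strongly Noetherian Tambara functor. The proof reduces the list of groups to Fact \ref{FactConst}, which we use and do not reprove.

A pair of subgroups $K\triangleleft L$ of prime index $p$ is \emph{wild} for $T$ if $\Phi^KT$ has an $L$-invariant homomorphism to a field of characteristic $p$. Over a field of characteristic different from $2$, we find that $\gldim T<\infty$ if and only if $T$ has no wild pair and all the rings $\Phi^HT$ are regular of finite dimension (Corollary \ref{CorField}). At wild points in characteristic $2$ or in mixed characteristic, we prove only that the conditions of Theorem \ref{ThmLocal} are necessary.

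In the last section we obtain the syzygy theorem, with no restriction on the characteristic. The numbers $\gamma_H(T)$ below are defined in section \ref{SecRes}. They satisfy $\gldim T=\max_H\gamma_H(T)$ when $\gldim T$ is finite.

\begin{thmsyz}
Let $T$ be a strongly Noetherian Tambara functor, and let $M$ be a semi-Mackey functor with $M(H)\cong\N^{r_H}$ for each $H\le G$. Then $T[M]$ has finite global dimension if and only if $T$ has, and
\begin{itemize}
\item[$(\ast)$] $\res^L_K\colon M(L)\to M(K)^{L/K}$ is bijective for each wild pair $(K,L)$ for $T$.
\end{itemize}
In that case $\gldim T[M]=\max_{H\le G}\,(\gamma_H(T)+r_H)$.
\end{thmsyz}

This covers all the polynomial Tambara functors of \cite{N}, and the free $T$-algebra on any finite $G$-set (Corollary \ref{CorFree}).

\bigskip

Throughout, rings, monoids and Green functors are commutative. The trivial subgroup is $e$, and $J<H$ means that $J$ is a proper subgroup. The Klein four group counts as dihedral. We write $\res$, $\tr$, $\nm$ for the structure morphisms. A \emph{proper transfer} in $T(H)$ is an element $\tr^H_J(a)$ with $J<H$. For a ring or monoid $Q$ with a $G$-action, $\PP_Q$ is the fixed point functor $H\mapsto Q^H$. We write $\ul{Q}$ for it when the action is trivial. For a complex $C$, we denote by $\sup C$ the largest $i$ with $H_i(C)\ne0$. A module over a Tambara functor is a module over its underlying Green functor.

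\begin{rem}[see \cite{Bo}]\label{RemModules}
Let $T$ be a Green functor and $N$ a $T$-module. For a finite $G$-set $X$ put $N_X=N(X\times-)$. For infinite $X$, let $N_X$ be the direct sum of the $N_O$ over the orbits $O\subseteq X$. Then $T_X\otimes_TN=N_X$, and $\Hom_T(T_X,N)=N(X)$ for finite $X$. The finitely generated projective modules are the summands of the $T_X$ with $X$ finite, and they are flat. The internal Hom into $T$ gives a duality $F\mapsto F^{\vee}$ on them. It fixes $T_X$ and transposes $\Hom_T(T_X,T_{X'})=T(X\times X')$.

The $T$-modules are the modules over the ring $\Lambda_T=T(Y\times Y)$, where $Y=\coprod_HG/H$, and $\gldim T$ means $\gldim\Lambda_T$. If $T$ is strongly Noetherian, then $\Lambda_T$ is a finite algebra over the Noetherian ring $T(G)$. So its global dimension can be computed on finitely generated modules, and it is the supremum of the global dimensions of its localizations at the primes of $T(G)$.
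\end{rem}

\begin{dfn}
For a $T$-module $N$, put $\Phi^HN=N(H)/\sum_{J<H}\tr^H_JN(J)$.
\end{dfn}

This is a right exact functor to $\Phi^HT$-modules. If $H$ is minimal with $N(H)\neq0$, then $\Phi^HN\ne0$. For finite $X$, the module $\Phi^H(T_X)$ is free on $X^H$, and $\Phi^H$ takes an element of $T(X\times X')$ to the matrix of its components at the $H$-fixed pairs. Hence $\Phi^H$ commutes with the duality $F\mapsto F^{\vee}$.

\begin{fact}[\cite{T2}]\label{FactNorm}
For a Tambara functor $T$ and $J\le H$, the norm $\nm_J^H$ induces a ring homomorphism $\Phi^JT\to\Phi^HT$.
\end{fact}

Indeed, the distributive law expands the norm of a sum over the subsets of $H/J$, of which only two are $H$-fixed. It expands the norm of $\tr_I^J(a)$ over the sections of $H/I\to H/J$, of which none is $H$-fixed when $I<J$.

\begin{rem}\label{RemTM}
By \cite[Theorem 2.5]{N}, $T[M]=T\otimes_{\Omega}\Omega[M]$, and $T[-]$ is left adjoint to taking the multiplicative part of a $T$-Tambara functor. The same formula defines a Green functor $T[M]$ for any Green functor $T$.

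The group $\Omega[M](L)$ is free on the $L$-conjugacy classes of pairs $J\le L$, $m\in M(J)$. So by \cite[Remark 1.4]{N}, the group $T[M](L)$ is generated by the symbols $[a,m]_J=\tr_J^L(am)$ with $J\le L$, $a\in T(J)$, $m\in M(J)$. The defining relations are additivity in $a$, invariance under $L$-conjugation, and
\[ [\tr_I^Ja,m]_J=[a,\res^J_Im]_I\qquad(I\le J,\ a\in T(I)). \]
We read off the following.
\begin{enumerate}
\item $\Phi^H(T[M])$ is the monoid ring $(\Phi^HT)[M(H)]$.
\item For a $G$-monoid $Q$, the Green functor $T[\PP_Q]$ is the Dress construction $T_Q$, with multiplication induced by $Q\times Q\to Q$.
\item In particular the Tambara functor $T[t]=T[\ul{\N}]$ has values $T(H)[t]$. Restrictions and transfers act on coefficients, and $\nm_J^H(t)=t^{[H:J]}$.
\end{enumerate}
\end{rem}

Modules over a constant functor $\ul{A}$ are the cohomological Mackey functors over the ring $A$. For them the following is known.

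\begin{fact}\label{FactConst}
Let $k$ be a field of characteristic $p$.
\begin{enumerate}
\item (\cite[Theorem 1.6]{BSW}) On a non-trivial $p$-group $\Gamma$, the functor $\ul{k}$ has finite global dimension if and only if $|\Gamma|=2$.
\item (\cite[Theorem 1.7]{BSW}, completing work of Arnold) On $G$, the functor $\ul{\Z}$ has finite global dimension if and only if each Sylow subgroup of $G$ is cyclic or a dihedral $2$-group.
\item (\cite[Theorem A]{T1}) On a non-trivial $p$-group $\Gamma$, the largest finite projective dimension of a finitely generated $\ul{k}$-module is $r+1$. Here $r$ is the largest rank of an elementary abelian subquotient of $\Gamma$.
\end{enumerate}
\end{fact}

It follows that $\gldim\ul{\Z}_{(p)}$ is $3$ on a non-trivial cyclic $p$-group, and $4$ on a dihedral $2$-group. Indeed, by (2) a finitely generated torsion-free module $N$ has finite projective dimension. This equals the projective dimension of $N/pN$ over $\ul{\F}_p$, so it is at most $r+1$. On the other hand, an $\ul{\F}_p$-module of projective dimension $r+1$ has projective dimension $r+2$ over $\ul{\Z}_{(p)}$.

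\section{Points and inertia groups}\label{SecPoints}

\begin{dfn}
A \emph{point} of a Green functor $T$ is a pair $x=(H,\q)$, where $H\le G$ and $\q$ is a prime ideal of $T(H)$ containing all proper transfers. Let $\kappa(x)$ be the residue field of $\q$. We denote by $T_x$ the Green functor $J\mapsto T(J)_{\q}$ on $H$, and by $S_x$ the simple $T_x$-module with $S_x(H)=\kappa(x)$ and $S_x(J)=0$ for $J<H$. We put
\[ n(x)=\pd_{T_x}S_x. \]
\end{dfn}

In the rest of this section $T$ is a Tambara functor. The norms enter through the following polynomial; compare the use of $T[t]$ in \cite{SSW}.

\begin{lem}\label{LemPoly}
Let $J\le H$, $m=[H:J]$ and $a\in T(J)$. Then $f_a=\nm_J^H(t-a)\in T(H)[t]$ is monic of degree $m$. It is congruent to $t^m-\nm_J^H(a)$ modulo proper transfers, and $\res^H_Jf_a$ is divisible by $t-a$. In particular $T(J)$ is integral over $T(H)$.
\end{lem}
\begin{proof}
In the expansion of $f_a$ by the distributive law, the orbit of a subset $A\subseteq H/J$ contributes a term of degree $|A|$, and $A=H/J$ contributes $t^m$. The congruence is Fact \ref{FactNorm} for $T[t]$. In the double coset formula for $\res^H_J\nm_J^H(t-a)$, the trivial double coset gives the factor $t-a$.
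\end{proof}

\begin{prop}\label{PropInertia}
Let $x=(H,\q)$ be a point of a strongly Noetherian Tambara functor $T$. Let $\varphi\colon T(H)\to\bar\kappa$ be the map to an algebraic closure of $\kappa(x)$, and let $p$ be its characteristic.
\begin{enumerate}
\item There is a normal subgroup $K$ of $H$ such that $T(J)_{\q}\ne0$ if and only if $K\le J$. The quotient $H/K$ is a $p$-group, and it is trivial if $p=0$.
\item For $K\le J\le H$ there is exactly one ring homomorphism $\psi_J\colon T(J)\to\bar\kappa$ with $\psi_J\res^H_J=\varphi$. It kills proper transfers and is $N_H(J)$-invariant. The ring $T(J)_{\q}$ is local.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Sigma$ be the set of $J\le H$ with $T(J)_{\q}\neq0$. It is closed under conjugation and under passing to larger subgroups. By Nakayama's lemma, $J\in\Sigma$ if and only if $\varphi$ extends to a ring homomorphism $\psi\colon T(J)\to\bar\kappa$.

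For any $J\le H$ put $m_J=[H:J]$ and $\varphi_J=\varphi\circ\nm_J^H$. By Fact \ref{FactNorm}, $\varphi_J$ is a ring homomorphism which kills proper transfers. Suppose that an extension $\psi$ exists. Applying $\psi$ to $\res^H_Jf_a$ and putting $t=\psi(a)$ gives
\begin{equation}\label{EqFrob}
\psi(a)^{m_J}=\varphi_J(a).
\end{equation}
The same argument applies to $T[s]$, with $\varphi$ and $\psi$ extended to maps into $\bar\kappa[s]$. Taking $a=1+s$, we obtain $(1+s)^{m_J}=1+s^{m_J}$. Hence $m_J=1$, or $p>0$ and $m_J$ is a power of $p$. So \eqref{EqFrob} determines $\psi$, and (2) follows for every $J\in\Sigma$.

It remains to show that $\Sigma$ is closed under intersection. We may assume $p>0$. Let $I,J\in\Sigma$ and $y\in T(H)[s]$. Using \eqref{EqFrob} twice, and then the double coset formula, we get
\[
\varphi(y)^{m_Im_J}=\varphi_I\bigl(\res^H_I\nm_J^H\res^H_Jy\bigr)=\prod_{IgJ\in I\backslash H/J}\varphi_{I\cap gJg^{-1}}\bigl(\res^H_{I\cap gJg^{-1}}y\bigr).
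\]
Put $L=I\cap J$ and $y=s-a$ with $a\in T(H)$. The factor for $g=1$ is $s^{m_L}-\varphi_L(\res^H_La)$, and it divides a power of $s-\varphi(a)$. Therefore
\[ s^{m_L}-\varphi_L(\res^H_La)=(s-\varphi(a))^{m_L}. \]
The case $a=1$ shows that $m_L$ is a power of $p$. Then $\varphi_L^{1/m_L}$ is a ring homomorphism extending $\varphi$, so $L\in\Sigma$.
\end{proof}

\begin{dfn}
We call $K$ the \emph{kernel} and $\Gamma=H/K$ the \emph{inertia group} of $x$. The \emph{local functor} at $x$ is the Green functor $U$ on $\Gamma$ given by $U(J/K)=T(J)_{\q}$.
\end{dfn}

A $T_x$-module vanishes on the subgroups which do not contain $K$. So $T_x$-modules are the same as $U$-modules, and we identify them. We write $R=U(e)$ and let $k$ be its residue field. By Proposition \ref{PropInertia}, $\Gamma$ acts trivially on $k$. Hence there are morphisms of Green functors
\begin{equation}\label{EqRes}
U\longrightarrow\PP_R\longrightarrow\ul{k}.
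\end{equation}
For $K\le J\le H$, the pair $(J,\ker\psi_J)$ is again a point of $T$, and its local functor is the restriction of $U$ to $J/K$.

\begin{rem}\label{RemWild}
If $x$ is as above and $K\le K'<L\le H$ with $[L:K']=p$, then $(K',L)$ is wild, as witnessed by $\psi_{K'}$.

Conversely let $(K',L)$ be wild, witnessed by $\psi$. Then $\psi\circ\res^L_{K'}$ kills proper transfers. It sends $\tr^L_{K'}(a)$ to $p\psi(a)=0$, and every other proper transfer restricts to a sum of proper transfers in $T(K')$. So it defines a point $(L,\q)$ whose kernel is contained in $K'$.

Thus $T$ has no wild pair if and only if all its inertia groups are trivial.
\end{rem}

For results related to the next one, see \cite{CW} and \cite{Ch}.

\begin{prop}\label{PropFree}
Every finitely generated projective module over a local functor $U$ is isomorphic to $U_X$ for a finite $\Gamma$-set $X$.
\end{prop}
\begin{proof}
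Let $N$ be a simple module, and let $J$ be minimal with $N(J)\ne0$. The socle of the $U(J)$-module $N(J)$ is a non-zero vector space over the residue field $k_J\subseteq k$ of $U(J)$. The $p$-group $N_\Gamma(J)/J$ acts linearly on it, and so fixes a vector $v\neq0$.

Since $v$ generates $N$, the double coset formula gives $N(J)=k_Jv$. If $L$ is not conjugate to $J$, then $N(L)$ is spanned by transfers from conjugates of $J$. These restrict to zero on all conjugates of $J$, because $[N_L(J):J]$ is divisible by $p$ whenever $J<L$. So these groups $N(L)$ form a proper submodule, which must be zero.

Hence $N$ is concentrated on the conjugacy class of $J$, it is determined by this class, and its endomorphism ring is $k_J$. As $\Hom(U_{\Gamma/J},N')=N'(J)$ for every $N'$, the module $U_{\Gamma/J}$ is a projective cover of $N$. The ring $\Lambda_U$ is semilocal, so the assertion follows from the uniqueness of projective covers.
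\end{proof}

\section{Some remarks on projective resolutions}\label{SecRes}

In this section $T$ is any strongly Noetherian Green functor.

\begin{prop}\label{PropLocGlob}
We have $\gldim T|_H\le\gldim T$ for all $H\le G$, and
\[ \gldim T=\sup_x\,\gldim T_x, \]
where $x$ runs over the points of $T$.
\end{prop}
\begin{proof}
Restriction and induction are exact and preserve projectives, and every $T|_H$-module is a summand of the restriction of its induction. This gives the first assertion, and hence the inequality $\ge$ in the second.

We prove $\le$ by induction on $|G|$. It suffices to bound $\gldim T_{\p}$ for each prime $\p$ of $T(G)$. If $(G,\p)$ is a point there is nothing to prove. Otherwise $\tr_H^G(a)=1$ for some $H<G$ and $a\in T(H)_{\p}$. Then every $T_{\p}$-module $N$ is a summand of $N_{G/H}$, which is the induction of its restriction. So $\gldim T_{\p}\le\gldim T|_H$, and the points of $T|_H$ are points of $T$.
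\end{proof}

For a point $x=(H,\q)$ and a $T$-module $F$, put
\[ \beta_xF=\Phi^HF\otimes_{\Phi^HT}\kappa(x)=(F_x\otimes_{T_x}S_x)(H), \]
where $F_x$ is the localization of $F|_H$ at $\q$. Also put $\gamma_H(T)=\sup_{\q}n(H,\q)$, which is $-\infty$ if $\Phi^HT=0$. The splitting argument in the next proof is a variant of a lemma of Bouc, used in \cite[\S2]{BSW}.

\begin{prop}\label{PropPd}
\begin{enumerate}
\item If $F$ is a finite resolution of a module $N\ne0$ by finitely generated projective modules, then $\pd N=\max_x\,\sup\beta_xF$.
\item If $\gldim T<\infty$, then $\gldim T=\sup_xn(x)=\max_H\gamma_H(T)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The homology of $\beta_xF$ does not depend on $F$, which gives $\ge$. Suppose that the length of $F$ exceeds the right hand side, and let $f$ be the last differential. Then $\beta_xf$ is injective for all $x$. By Nakayama's lemma $\Phi^H(f^{\vee})$ is surjective for all $H$. So the cokernel of $f^{\vee}$ vanishes, $f$ is split injective, and $F$ can be shortened.

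(2) We have $H_i(\beta_xF)=\Tor_i^{T_x}(N_x,S_x)(H)$, which vanishes for $i>n(x)$. So (1) gives $\gldim T\le\sup_x n(x)$. The converse follows from Proposition \ref{PropLocGlob}.
\end{proof}

The next statement is modelled on the Auslander--Buchsbaum formula.

\begin{prop}\label{PropDepth}
Let $x=(H,\q)$ be a point with $n=n(x)<\infty$. Write $U=T_x$, $S=S_x$, $\beta=\beta_x$, and $\delta=\dim\Phi^HU$.
\begin{enumerate}
\item $\sup\beta F=n$ for every finite resolution $F$ of $S$ by finitely generated projective $U$-modules.
\item $\Ext^i_U(S,U)=0$ for $i<n$.
\item Let $E$ be a complex of finitely generated projective $U$-modules in degrees $0,\dots,\ell$. If $E$ is not acyclic, but its restrictions to all proper subgroups of $H$ are, then $n+\sup E\le\ell+\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
The localization of $S$ at any other point of $U$ is zero, so (1) follows from Proposition \ref{PropPd}\,(1). In particular $\Tor_n^U(S,S)(H)\neq0$.

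Let $C$ be a bounded complex of finitely generated projective $U$-modules whose homology is non-zero, of finite length, and concentrated at $H$. We claim that
\begin{equation}\label{EqAB}
\sup\beta C=\sup C+n.
\end{equation}
Put $s=\sup C$. The spectral sequence $\Tor_i^U(H_j(C),S)(H)\Rightarrow H_{i+j}(\beta C)$ shows that $\beta C$ has no homology above degree $n+s$, and that $H_{n+s}(\beta C)=\Tor^U_n(H_s(C),S)(H)$. This group is non-zero, because $\Tor_n^U(-,S)$ is left exact and $H_s(C)$ contains $S$.

(2) Take $F$ of length $n$ and $C=F^{\vee}$. The restrictions of $C$ to proper subgroups are contractible, and $H_{-i}(C)(H)=\Ext^i_U(S,U)$ is finitely generated and killed by $\q$. Since $\beta C$ is the dual of $\beta F$, we have $\sup\beta C=0$. In particular $C$ is not acyclic, and \eqref{EqAB} gives $\sup C=-n$.

(3) Let $C$ be the tensor product of $E$ with the Koszul complex on $\delta$ elements of $U(H)$ which lift a system of parameters of $\Phi^HU$. The homology of $E$ consists of finitely generated $\Phi^HU$-modules. So the homology of $C$ has finite length, and $\sup C\ge\sup E$ by Nakayama's lemma. As $\sup\beta C\le\ell+\delta$, the assertion follows from \eqref{EqAB}.
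\end{proof}

Lower bounds for $n(x)$ will come from an elementary lemma in the spirit of Smith theory. For a module $D$ over a group $\langle\sigma\rangle$ of order $p$, put $\Br D=D^{\sigma}/(1+\sigma+\dots+\sigma^{p-1})D$.

\begin{lem}\label{LemSmith}
Let $k$ be a field of characteristic $p$, and let $D$ be a bounded acyclic complex of permutation $k\langle\sigma\rangle$-modules with $D_i=0$ for $i>n$. Suppose that $z\in D_b$ is a $\sigma$-fixed cycle whose class in $H_b(\Br D)$ is non-zero. Then $n\ge b+2$. If $p$ is odd, then $n\ge b+3$.
\end{lem}
\begin{proof}
Put $\tau=\sigma-1$, so that $\tau^{p-1}=1+\sigma+\dots+\sigma^{p-1}$. A permutation module is the sum of a trivial and a free module. Hence in each degree
\[ \ker\tau^{p-1}=D^{\sigma}+\tau D,\qquad D^{\sigma}\cap\tau D=\tau^{p-1}D. \]
Write $z=\partial w$. Then $\tau w$ is a cycle, say $\tau w=\partial v$. If $n\le b+1$, then $v=0$ and $w$ is fixed. So $z$ is a boundary in $\Br D$, a contradiction.

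Suppose that $p$ is odd and $n=b+2$. Since $\partial$ is injective on $D_{b+2}$ and $\partial\tau^{p-1}v=\tau^pw=0$, we have $\tau^{p-1}v=0$. So $v=v_0+\tau v_1$ with $v_0$ fixed. After replacing $w$ by $w-\partial v_1$ we have $\tau w=\partial v_0$, and therefore $\tau^2w=0$. As $p\ge3$, this gives $\tau^{p-1}w=0$, so $w=w_0+\tau w_1$ with $w_0$ fixed. Then $z-\partial w_0$ lies in $D^{\sigma}\cap\tau D=\tau^{p-1}D$. Again $z$ is a boundary in $\Br D$.
\end{proof}

\section{Tambara functors of finite global dimension}

\begin{thm}\label{ThmLocal}
Let $T$ be a strongly Noetherian Tambara functor of finite global dimension. Let $x$ be a point with residue characteristic $p$, inertia group $\Gamma$ and local functor $U$. Then $R=U(e)$ is a regular local ring, and $U\to\PP_R$ is an isomorphism. If $\Gamma=e$, then $n(x)=\dim R$. If $\Gamma\ne e$, the following hold.
\begin{enumerate}
\item[{\rm (i)}] $\Gamma$ is cyclic, or $p=2$ and $\Gamma$ is dihedral. If $R$ has characteristic $p$, then $|\Gamma|=2$.
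\item[{\rm (ii)}] $n(x)\le\dim R+2$ if $\Gamma$ is cyclic, and $n(x)\le\dim R+3$ if $\Gamma$ is dihedral.
\item[{\rm (iii)}] If $p$ is odd, then $n(x)=\dim\Phi^{\Gamma}U+3$. Moreover, for every $J\le\Gamma$ the ring $\Phi^JU$ is regular, the ring $R^J$ is factorial, and $H^1(J,R)$ and $H^1(J,R^{\times})$ vanish.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{PropLocGlob}, $U$ and all its restrictions have finite global dimension. In particular $R$ is regular, and the case $\Gamma=e$ is classical. From now on let $\Gamma\ne e$. Write $x=(H,\q)$, $S=S_x$, $n=n(x)$ and $\kappa=\kappa(x)$. Let $A=\Phi^{\Gamma}U$, a local ring with residue field $\kappa$. Let $\delta$ be its dimension and $b\ge\delta$ its embedding dimension. Fix a subgroup $\Gamma'$ of index $p$ in $\Gamma$, and a generator $\sigma$ of $\Gamma/\Gamma'$.

The first step adapts Serre's proof that a local ring of finite global dimension is regular.

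\begin{claim}\label{ClaimLower}
We have $n\ge b+2$, and $n\ge b+3$ if $p$ is odd.
\end{claim}
\begin{proof}
By Proposition \ref{PropFree}, $S$ has a resolution $F$ of length $n$ with $F_i=U_{X_i}$. Using \eqref{EqRes}, put
\[ D=\Phi^{\Gamma'}F\otimes_{\Phi^{\Gamma'}U}k. \]
Then $D_i$ is the permutation $k\langle\sigma\rangle$-module on $X_i^{\Gamma'}$. The complex $D$ is acyclic, since $F|_{\Gamma'}$ is contractible. Restriction from $\Gamma$ to $\Gamma'$ induces an isomorphism of complexes $\beta_xF\otimes_{\kappa}k\cong\Br D$, as both sides have the basis $X_i^{\Gamma}$ in degree $i$.

Choose $y_1,\dots,y_b\in U(\Gamma)$ lifting minimal generators of the maximal ideal of $A$. Let $C$ be the Koszul complex over $U$ on these elements. The map $U\to S$ lifts to a chain map $C\to F$. Let $\tilde z\in F_b(\Gamma)$ be the image of the generator of $C_b$. The $y_i$ map to zero in $k$, so $\tilde z$ gives a fixed cycle $z\in D_b$.

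The complex $\Phi^{\Gamma}F$ of free $A$-modules is augmented to $\kappa$, so it maps to the minimal free resolution $F^A$ of $\kappa$. The composite $\Phi^{\Gamma}C\to F^A$ lifts the identity of $\kappa$. Such a map from the Koszul complex is split injective in each degree \cite[Chapter IV, Appendix I]{Se}. Hence $\tilde z$ has non-zero image in $F^A_b\otimes_A\kappa=\Tor^A_b(\kappa,\kappa)$. So its class in $H_b(\beta_xF)$ is non-zero, and Lemma \ref{LemSmith} applies to $z$.
\end{proof}

\begin{claim}\label{ClaimFP}
The morphism $U\to\PP_R$ is an isomorphism.
\end{claim}
\begin{proof}
We argue by induction on $|\Gamma|$, for all points of $T$ at once. So $U(J)=R^J$ for $J<\Gamma$. The kernel $N$ and the cokernel $N'$ of $U\to\PP_R$ are then concentrated at $\Gamma$, where they are finitely generated $A$-modules.

Let $\q'$ be an associated prime of $N(\Gamma)$ or of $N'(\Gamma)$ in $U(\Gamma)$. It contains the proper transfers, so it defines a point $x'$ of $T$. Put $S'=S_{x'}$. Then $S'$ embeds in $N_{\q'}$ or in $N'_{\q'}$ respectively. If $R_{\q'}\ne0$, then $x'$ has inertia group $\Gamma$ and local functor $U_{\q'}$. In that case Claim \ref{ClaimLower} and Proposition \ref{PropDepth}\,(2) give
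\begin{equation}\label{EqExt01}
\Hom(S',U_{\q'})=\Ext^1(S',U_{\q'})=0.
\end{equation}

Suppose that $N\neq0$, and let $\q'$ be associated to $N(\Gamma)$. By \eqref{EqExt01} we must have $R_{\q'}=0$. So $U_{\q'}$ vanishes at all proper subgroups, and it is just the local ring $U(\Gamma)_{\q'}$. This ring is regular and has depth zero, so it is a field.

Consider the $U$-module with value $U(\Gamma)/\q'$ at $\Gamma$ and zero elsewhere. It has a finite resolution by modules $U_{Z_i}$. Evaluating at $e$, and evaluating at $\Gamma$ after localizing at $\q'$, we find
\[ \sum_i(-1)^i|Z_i|=0,\qquad\sum_i(-1)^i|Z_i^{\Gamma}|=1. \]
This is impossible, since $|Z_i|\equiv|Z_i^{\Gamma}|\pmod p$. Hence $N=0$.

Suppose that $N'\ne0$, and let $\q'$ be associated to $N'(\Gamma)$. Then $R_{\q'}\neq0$, and we have an exact sequence
\[ \Hom(S',\PP_{R_{\q'}})\to\Hom(S',N'_{\q'})\to\Ext^1(S',U_{\q'}). \]
The first term vanishes because the restrictions of $\PP_{R_{\q'}}$ are injective, and the last by \eqref{EqExt01}. The middle term is non-zero, a contradiction.
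\end{proof}

\noindent\emph{Proof of} (i). By Claim \ref{ClaimFP} and \eqref{EqRes}, there are morphisms of Green functors $\ul{\Z}\to U\to\ul{k}$ on $\Gamma$. Put $\Lambda=\Lambda_{\ul{\Z}}$, which is torsion-free, and $\bar\Lambda=\Lambda/p=\Lambda_{\ul{\F}_p}$. Let $N,N'$ be simple $\bar\Lambda$-modules, and let $\xi\in\Ext^i_{\bar\Lambda}(N,N')$ with $i>\gldim U$.

The extension $\xi\otimes_{\F_p}k$ is an extension of $\ul{k}$-modules. It represents zero over $U$, and hence over $\Lambda$. But over $\Lambda$ it is a direct sum of copies of $\xi$. Thus
\begin{equation}\label{EqZero}
\Ext^i_{\bar\Lambda}(N,N')\longrightarrow\Ext^i_{\Lambda}(N,N')\quad\text{is zero for all large }i.
\end{equation}
This map occurs in the change of rings sequence for the central non-zero-divisor $p$, with arguments $(N,N')$:
\[
\cdots\to\Ext^{i-2}_{\bar\Lambda}\xrightarrow{\ \chi\ }\Ext^i_{\bar\Lambda}\to\Ext^i_{\Lambda}\to\Ext^{i-1}_{\bar\Lambda}\xrightarrow{\ \chi\ }\Ext^{i+1}_{\bar\Lambda}\to\cdots.
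\]
By \eqref{EqZero}, $\chi$ is surjective in large degrees. The groups are finite, so their orders are eventually constant in each parity, and $\chi$ is eventually bijective. Hence $\Ext^i_{\Lambda}(N,N')=0$ for large $i$.

The simple $\Lambda_{(p)}$-modules are the finitely many simple $\bar\Lambda$-modules, so $\Lambda_{(p)}$ has finite global dimension. The localizations of $\Lambda$ at the other primes are hereditary. By Fact \ref{FactConst}\,(2), $\Gamma$ is cyclic or dihedral.

If $R$ has characteristic $p$, we have $\ul{\F}_p\to U\to\ul{k}$, and the same argument shows that $\xi$ itself is zero. So $\bar\Lambda$ has finite global dimension, and $|\Gamma|=2$ by Fact \ref{FactConst}\,(1).

\smallskip

\noindent\emph{Proof of} (ii). We apply Proposition \ref{PropDepth}\,(3) to three complexes. If $\Gamma$ is cyclic, take the complex
\begin{equation}\label{EqE}
E=\bigl(U\xrightarrow{\ \res\ }U_{\Gamma/\Gamma'}\xrightarrow{\ \sigma-1\ }U_{\Gamma/\Gamma'}\xrightarrow{\ \tr\ }U\bigr)
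\end{equation}
in degrees $3,2,1,0$. Every proper subgroup acts trivially on $\Gamma/\Gamma'$, so $E$ is acyclic there. Also $H_0(E)(\Gamma)=A\ne0$. Thus
\begin{equation}\label{EqUpper}
n+\sup E\le\delta+3.
\end{equation}

If $\Gamma$ is dihedral, the $\ul{\Z}_{(2)}$-module with value $\F_2$ at $\Gamma$ and zero elsewhere has a projective resolution of length at most $4$, by the paragraph after Fact \ref{FactConst}. This resolution is contractible on proper subgroups. Its base change to $U$ has $H_0(\Gamma)=A/2A\ne0$. So $n\le\delta+4$.

Suppose that $R$ has characteristic zero. Then $U(\Gamma)=R^{\Gamma}$ is a domain of dimension $\dim R$, and $p=\tr_{\Gamma'}^{\Gamma}(1)$ is a non-zero element which vanishes in $A$. So $\delta\le\dim R-1$, and (ii) follows.

Otherwise $R$ has characteristic $2$ and $|\Gamma|=2$. Then $U\xrightarrow{\res}U_{\Gamma/e}\xrightarrow{\tr}U$ is a complex, which is acyclic at $e$. It gives $n\le\delta+2\le\dim R+2$.

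\smallskip

\noindent\emph{Proof of} (iii). The group $\Gamma$ is cyclic by (i). Claim \ref{ClaimLower} and \eqref{EqUpper} give
\[ b+3\le n\le\delta+3-\sup E. \]
Since $b\ge\delta$ and $\sup E\geq0$, the ring $A$ is regular, $n=\delta+3$, and $\sup E=0$. In particular
\[ H^1(\Gamma/\Gamma',R^{\Gamma'})\cong H_1(E)(\Gamma)=0. \]
The restriction of $U$ to any subgroup $J$ is again a local functor of $T$. So every $\Phi^JU$ is regular, and $H^1(J,R)=0$ by induction on $J$ and the inflation--restriction sequence. For the same reason it suffices to prove the two remaining assertions for $J=\Gamma$.

A class in $H^1(\Gamma,R^{\times})$ is a free $R$-module $I$ of rank one with a semilinear $\Gamma$-action. The $U$-module $J\mapsto I^J$ has a finite resolution by modules $U_{Z_i}$. Evaluating at $e$ and taking determinants expresses $I$ as an alternating tensor product of the determinants of the permutation modules $R[Z_i]$. These determinants are trivial, as $|\Gamma|$ is odd. Hence $H^1(\Gamma,R^{\times})$ vanishes.

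Factoriality follows by the usual Galois descent. Let $\mathfrak a$ be a prime of height one in $R^{\Gamma}$, and let $f$ be a greatest common divisor of its elements in the factorial ring $R$. A prime of $R$ over $\mathfrak a$ has height one, so $f$ is not a unit. The ideal $fR$ is $\Gamma$-stable, so by the vanishing of $H^1(\Gamma,R^{\times})$ we may choose $f\in R^{\Gamma}$. Then $\mathfrak a\subseteq fR^{\Gamma}$. A minimal prime over $fR^{\Gamma}$ has height one and contains $\mathfrak a$, so $\mathfrak a=fR^{\Gamma}$.
\end{proof}

\begin{thm}\label{ThmGap}
Let $T$ be a non-zero strongly Noetherian Tambara functor on a finite group, and let $d$ be the Krull dimension of $T(G)$. Then either $\gldim T=\infty$, or $d\le\gldim T\le d+3$.
\end{thm}
\begin{proof}
First note that
\begin{equation}\label{EqDim}
d=\max_H\dim\Phi^HT.
\end{equation}
Indeed each $\Phi^HT$ is finite over $T(G)$. Moreover each prime $\p$ of $T(G)$ lies under a prime of $\Phi^HT$, for any $H$ which is minimal with $T(H)_{\p}\ne0$. So \eqref{EqDim} follows by going up.

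Assume that $\gldim T<\infty$. At a point $x=(H,\q)$, Theorem \ref{ThmLocal} shows that $R$ is finite over its subring $T(H)_{\q}$. Hence
\[ \dim(\Phi^HT)_{\q}\le\dim R\le d. \]
As $\dim R=\gldim R\le\gldim T$, we obtain $d\le\gldim T$ from \eqref{EqDim}. Theorem \ref{ThmLocal} also gives $n(x)\le d+3$ for all $x$, and Proposition \ref{PropPd}\,(2) gives the upper bound.
\end{proof}

\begin{cor}\label{CorField}
Let $T$ be a non-zero strongly Noetherian Tambara functor.
\begin{enumerate}
\item If $T$ has no wild pair, then $\gldim T=\max_H\gldim\Phi^HT$.
\item Suppose that $T(G)$ contains a field of characteristic different from $2$. Then $\gldim T<\infty$ if and only if $T$ has no wild pair and each $\Phi^HT$ is regular of finite Krull dimension. In that case $\gldim T=\dim T(G)$.
\item If $|G|$ is odd and $\gldim T<\infty$, then each $\Phi^HT$ is regular.
\end{enumerate}
\end{cor}
\begin{proof}
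If the inertia group of $(H,\q)$ is trivial, the local functor is the ring $(\Phi^HT)_{\q}$. So (1) follows from Remark \ref{RemWild} and Proposition \ref{PropLocGlob}. In (2), a wild pair would give a point with $\Gamma\ne e$ at which $R$ has odd characteristic $p$. Theorem \ref{ThmLocal}\,(i) excludes this when $\gldim T<\infty$. The rest of (2) follows from (1) and \eqref{EqDim}. Part (3) is contained in Theorem \ref{ThmLocal}.
\end{proof}

\section{Polynomial Tambara functors}

To apply the preceding sections to $T[M]$, we need an auxiliary finiteness lemma. For related results on free Tambara functors, see \cite{Su}.

\begin{lem}\label{LemFinite}
If $T$ is a strongly Noetherian Tambara functor and each monoid $M(H)$ is finitely generated, then $T'=T[M]$ is strongly Noetherian.
\end{lem}
\begin{proof}
We show by induction on $H$ that $T'(H)$ is a finitely generated $T(G)$-algebra. By the induction hypothesis and Lemma \ref{LemPoly}, the rings $T'(J)$ with $J<H$ are finite over some finitely generated subalgebra $B\subseteq T'(H)$. So the ideal spanned by the proper transfers is a finite $B$-module. The quotient by this ideal is $(\Phi^HT)[M(H)]$, which is a finitely generated algebra. This completes the induction.

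Hence $T'(G)$ is Noetherian, and each $T'(H)$ is finite over it by Lemma \ref{LemPoly}.
\end{proof}

The usual Koszul complex of a set of variables permuted by a group involves signs, so it does not consist of permutation modules. We replace it by the chains on a triangulated box.

\begin{prop}\label{PropKoszul}
Let $U$ be a Green functor on a finite group $\Gamma$. Let $B$ be a finite $\Gamma$-set and $Q=\N^B$. Then the Dress construction $V=U_Q$ satisfies
\[ \gldim V\le\gldim U+|B|. \]
\end{prop}
\begin{proof}
For $q\in Q$, give the box $\Box_q=\prod_{b\in B}[0,q_b]$ its standard triangulation. The $r$-simplices are the chains $a_0<\dots<a_r\le q$ in $Q$, for the componentwise order, with $a_r-a_0\in\{0,1\}^B$.

Let $Y_r$ be the finite $\Gamma$-set of ordered $r$-tuples of pairwise disjoint non-empty subsets of $B$. It is empty for $r>|B|$. By recording $a_0$, the supports of the $a_i-a_{i-1}$, and $q-a_r$, we identify the set of $r$-simplices of $\coprod_q\Box_q$ with $Q\times Y_r\times Q$. The face maps are $\Gamma$-equivariant, and they commute with the translations of $Q$ on both sides.

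Applying $Z\mapsto U_Z$ and taking alternating sums of the faces, we get an augmented complex of $V$-bimodules
\begin{equation}\label{EqBox}
0\to U_{Q\times Y_{|B|}\times Q}\to\dots\to U_{Q\times Y_0\times Q}\to V\to0.
\end{equation}
The linear contractions of the boxes to their origins show that $\coprod_q\Box_q\to Q$ is a $\Gamma$-homotopy equivalence. It induces a chain homotopy equivalence of equivariant cellular chains, so \eqref{EqBox} is exact. Its terms are projective right $V$-modules, so it splits as a complex of right modules.

Tensoring \eqref{EqBox} with any $V$-module $N$ therefore gives a resolution of $N$ of length at most $|B|$, with terms $V\otimes_UN_{Y_r}$. The functor $V\otimes_U-$ is exact and preserves projectives. So each term has projective dimension at most $\gldim U$.
\end{proof}

\begin{thm}\label{ThmSyzygy}
Let $T$ be a strongly Noetherian Tambara functor, and let $M$ be a semi-Mackey functor with $M(H)\cong\N^{r_H}$ for each $H\le G$. Then $T[M]$ has finite global dimension if and only if $T$ has, and
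\begin{itemize}
\item[$(\ast)$] $\res^L_K\colon M(L)\to M(K)^{L/K}$ is bijective for each wild pair $(K,L)$ for $T$.
\end{itemize}
In that case $\gldim T[M]=\max_{H\le G}\,(\gamma_H(T)+r_H)$.
\end{thm}
\begin{proof}
Put $T'=T[M]$, which is strongly Noetherian by Lemma \ref{LemFinite}.

\smallskip

\noindent(a) (sufficiency) Suppose that $\gldim T<\infty$ and that $(\ast)$ holds. Let $x'=(H,\q')$ be a point of $T'$. It lies over a point $x=(H,\q)$ of $T$, with kernel $K$, inertia group $\Gamma$ and local functor $U$.

Put $Q=M(K)$. The group $\Gamma$ permutes the basis $B$ of this free monoid. For $K\le J\le H$, choose a chain of subgroups from $K$ to $J$ in which each step has index $p$. Each step is wild by Remark \ref{RemWild}, so $(\ast)$ shows that restriction identifies $M(J)$ with $Q^{J/K}$.

In the presentation of $T_x[M]$ given in Remark \ref{RemTM}, only subgroups containing $K$ contribute. Hence $T_x[M]$ is the inflation of $V=U[\PP_Q]=U_Q$. As $T'_{x'}$ is a localization of $T_x[M]$, Proposition \ref{PropKoszul} gives
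\[ \gldim T'_{x'}\le\gldim T+\max_Jr_J. \]
So $\gldim T'<\infty$ by Proposition \ref{PropLocGlob}.

\smallskip

\noindent(b) (the formula) Keep the notation of (a), and let $F$ be a finite resolution of $S_x$ by finitely generated projective $U$-modules. Then $V\otimes_UF$ is a projective resolution of the $V$-module $(S_x)_Q$. This module is concentrated at $\Gamma$, with value the polynomial ring $\kappa(x)[Q^{\Gamma}]=\kappa(x)[M(H)]$ in $r_H$ variables.

The prime $\q'$ corresponds to a prime of this polynomial ring, of height $h$ say. Localize $V\otimes_UF$ at $\q'$, and tensor it with the Koszul complex on lifts of a regular system of parameters at that prime. The result is a projective resolution $F'$ of $S_{x'}$, with
\[ \beta_{x'}F'\cong\beta_xF\otimes_{\kappa(x)}\textstyle\bigwedge^{\bullet}\bigl(\kappa(x')^h\bigr), \]
where the second factor has zero differential. By Proposition \ref{PropDepth}\,(1) we get $n(x')=n(x)+h$. For fixed $x$, the largest value of $h$ is $r_H$. So $\gamma_H(T')=\gamma_H(T)+r_H$, and the formula follows from Proposition \ref{PropPd}\,(2).

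\smallskip

\noindent(c) (necessity) Suppose that $\gldim T'<\infty$. The morphism from $M$ to the trivial semi-Mackey functor gives a retraction $T\to T'\to T$. So every $\Ext$ group over $T$ is a retract of one over $T'$, and $\gldim T<\infty$.

Let $(K,L)$ be wild, witnessed by $\psi\colon\Phi^KT\to k$. We write $M$ multiplicatively. By Remark \ref{RemTM}\,(1), $\psi$ and $\psi\circ\res^L_K$ induce ring homomorphisms
\[ \theta_K\colon T'(K)\to k[M(K)],\qquad\theta_L\colon T'(L)\to k[M(L)], \]
and $\theta_K$ is $L$-equivariant. Let $\psi'\colon T'(K)\to k$ be the constant term of $\theta_K$. It shows that $(K,L)$ is wild for $T'$. By Remark \ref{RemWild}, the map $\varphi'=\psi'\circ\res^L_K$ defines a point $(L,\q')$ of $T'$ whose kernel lies in $K$. Note that $\varphi'$ factors through $\theta_L$. Theorem \ref{ThmLocal} for $T'$ shows that
\begin{equation}\label{EqDesc}
\res^L_K\colon T'(L)_{\q'}\longrightarrow\bigl(T'(K)_{\q'}\bigr)^{L/K}\quad\text{is bijective.}
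\end{equation}

Let $m,m'\in M(L)$ have the same restriction. By \eqref{EqDesc}, $s(m-m')=0$ for some $s\in T'(L)$ with $\varphi'(s)\ne0$. Then $\theta_L(s)\ne0$. As $k[M(L)]$ is a domain, $m=m'$.

Let $m\in M(K)^{L/K}$. By \eqref{EqDesc}, $\res^L_K(s)\,m=\res^L_K(a)$ for some $a,s\in T'(L)$ with $\varphi'(s)\neq0$. Apply $\theta_K$ and compare the coefficients of the monomial $m$. On the left the coefficient is $\varphi'(s)\ne0$.

On the right, write $a$ as a sum of symbols $[c,m']_J$. A symbol with $J=L$ contributes a multiple of the monomial $\res^L_Km'$. A symbol with $J=K$ contributes a sum over $L/K$, in which every invariant monomial has coefficient divisible by $p$. All other symbols contribute zero. Hence $m$ is the restriction of an element of $M(L)$.
\end{proof}

For a finite $G$-set $X$, let $\mathfrak A_X(H)$ be the monoid of isomorphism classes of finite $H$-sets over $X$. It is free on the transitive ones. The semi-Mackey functor $\mathfrak A_X$ represents evaluation at $X$. So $T[\mathfrak A_X]$ is the free $T$-algebra on $X$, denoted by $T_{[X]}$ in \cite[Corollary 4.9]{N}.

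The functor $\mathfrak X_H$ of \cite[Theorem 4.11]{N} is the quotient of $\mathfrak A_{G/H}$ by the group $N_G(H)/H$, which permutes these bases. So Theorem \ref{ThmSyzygy} applies to $T[\mathfrak X_H]$ too, and in particular to $T[\mathbf X]=T[\mathfrak X_G]$ and $T[\mathbf x]=T[\mathfrak X_e]$.

\begin{cor}\label{CorFree}
Let $T$ be a non-zero strongly Noetherian Tambara functor.
\begin{enumerate}
\item $T_{[X]}$ has finite global dimension if and only if $T$ has, and $L_y\le K$ for every wild pair $(K,L)$ and every $y\in X$. Here $L_y$ is the stabilizer of $y$ in $L$.
\item Each of $T[\mathbf X]$ and $T[\mathbf x]$ has finite global dimension if and only if $T$ has no wild pair and all $\Phi^HT$ are regular of finite Krull dimension.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Fix a wild pair $(K,L)$ of index $p$. Suppose that $L_y\le K$ for all $y$. Then every transitive $L$-set over $X$ splits into $p$ transitive $K$-sets, which lie over distinct $K$-orbits of $X$, and it is induced from each of them. So restriction maps the basis of $\mathfrak A_X(L)$ bijectively to the $L/K$-orbit sums of the basis of $\mathfrak A_X(K)$. This is $(\ast)$.

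If $L_y\not\le K$, let $O$ be the $L$-orbit of $y$. The $L$-set $L/K\times O$ and the union of $p$ copies of $O$ are not isomorphic, but they have isomorphic restrictions over $X$. So $(\ast)$ fails.

(2) For $T[\mathbf X]$, take $X=G/G$ in (1). For $T[\mathbf x]$, we have $\mathfrak X_e(H)=\N$, and each restriction is multiplication by the index. In both cases $(\ast)$ holds exactly when there is no wild pair. Now apply Corollary \ref{CorField}\,(1).
\end{proof}

\begin{ex}
\begin{enumerate}
\item On a dihedral $2$-group, $\ul{\Z}$ has global dimension $4$. By Theorem \ref{ThmSyzygy}, $\ul{\Z}[t_1,\dots,t_{d-1}]=\ul{\Z}[\ul{\N^{d-1}}]$ has global dimension $d+3$. So the upper bound in Theorem \ref{ThmGap} is attained for all $d\ge1$.

\item The ring $\Phi^H\ul{\Z}$ is $\Z$ for $H=e$, is $\F_p$ for a non-trivial $p$-group $H$, and is zero otherwise. So the wild pairs for $\ul{\Z}$ are the pairs of index $p$ in which $L$ is a $p$-group. Hence $\ul{\Z}_{[X]}$ has finite global dimension if and only if $G$ acts freely on $X$ and each Sylow subgroup of $G$ is cyclic or a dihedral $2$-group.

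For such a group and $X=G/e$ we have $r_H=[G:H]$. Also $\gamma_e=1$, $\gamma_{C_2}=3$, $\gamma_H\le3$ for cyclic $H$, and $\gamma_H\le4$ for dihedral $H$. Therefore
\[ \gldim\ul{\Z}_{[G/e]}=\begin{cases}|G|+1&\text{if }|G|\ne2,\\ 4&\text{if }|G|=2.\end{cases} \]

\item Let $G$ act linearly on a polynomial ring $A$ in finitely many variables over a field $k$ of characteristic $p>0$. Then $\PP_A$ has finite global dimension if and only if the Sylow $p$-subgroups of $G$ have order at most $2$.

Indeed, $\PP_A$ is strongly Noetherian by Noether's theorem, and every point $(H,\q)$ has trivial kernel, so $H$ is a $p$-group. The origin gives a point whose inertia group is a Sylow $p$-subgroup, so the condition is necessary by Theorem \ref{ThmLocal}\,(i).

Conversely, if $H$ is a $p$-group of order at most $2$, then it permutes a suitable set $B$ of variables. So $\PP_A|_H=\ul{k}_{\N^B}$, which has finite global dimension by Fact \ref{FactConst}\,(1) and Proposition \ref{PropKoszul}. Now apply Proposition \ref{PropLocGlob}.
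\end{enumerate}
\end{ex}

\end{document}
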